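\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dj}{\mathrm{D}^{[1]}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Rg}{\mathrm{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\renewcommand{\div}{\mathrm{div}}
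\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[Optical tomography in $L^\infty$ with measurable coefficients]{Optimality conditions for inverse optical tomography in $L^\infty$ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Katzourakis formulated Fluorescent Optical Tomography as the minimisation of an $L^\infty$ boundary misfit subject to a coupled Robin system, and studied its Kuhn-Tucker conditions for differentiable coefficients and a Hessian penalty. We prove these conditions at every local minimiser, for bounded measurable coefficients on a Lipschitz domain and for any convex penalty, including none. The multipliers need no rescaling and satisfy an optimal weak-type gradient bound. We also determine which Sobolev penalties guarantee the existence of a minimiser: those of any positive order do, and those of order zero do not.
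\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S1}

In Fluorescent Optical Tomography (FOT) a body containing a fluorescent dye is illuminated, and the light which the dye emits is recorded on the surface. The task is to recover the concentration of the dye. Typical targets are inclusions with sharp edges, inside tissue whose optical properties jump from one organ to the next. It is therefore desirable to have a theory in which neither the coefficients nor the unknown need be continuous.

Let $\Om\subset\R^n$, $n\geq3$, be a bounded connected open set with Lipschitz boundary and outer normal $\mathrm n$. Given the concentration $\xi$, the excitation field $u$ and the emission field $v$ are the complex-valued solutions of
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
-\div(\A_\xi\D u)+k_\xi u=S,\qquad -\div(\A_\xi\D v)+k_\xi v=\xi hu,&\text{in }\Om,\smallskip\\
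(\A_\xi\D u)\cdot\mathrm n+\gamma u=s,\qquad\quad\ \ (\A_\xi\D v)\cdot\mathrm n+\gamma v=0,&\text{on }\p\Om,
\end{array}\right.
\end{equation}
where
\[
\A_\xi:=\A+\frac{\lambda}{\kappa+\xi}\,\mathrm I_n,\qquad k_\xi:=k+\xi .
\]
Our standing assumptions are that $\lambda,a_0,M$ are positive constants and
\begin{equation}\label{1.2}
\left\{\begin{array}{l}
\A\in L^\infty(\Om;\R^{n\times n})\text{ is symmetric and non-negative},\quad 0\leq\gamma\in L^\infty(\p\Om),\smallskip\\
\kappa\in L^\infty(\Om;\R),\quad k,h\in L^\infty(\Om;\CC),\quad \kappa\geq a_0,\quad\Re k\geq a_0 .
\end{array}\right.
\end{equation}
The unknown ranges over $\mU:=L^\infty(\Om;[0,M])$, which we equip with the $L^1$ distance. Suppose that $N$ experiments produce emission fields $v_{\xi,i}$ and data $d_i$ on sets $\Gamma_i\subseteq\p\Om$. We study the minimisation over $\mU$ of
\[
\E_\infty(\xi)=\sum_{i=1}^N\|v_{\xi,i}-d_i\|_{L^\infty(\Gamma_i)}+\Rg(\xi),
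\]
where $\Rg$ is a convex penalty.

This problem is due to Katzourakis \cite{K1}, whose penalty is a smoothed version of $\alpha\|\D^2\xi\|_{L^m(\Om)}$ with $m>n$. He constructs minimisers as limits of minimisers of $L^p$ misfits. His final result \cite[Theorem 15]{K1} is a Kuhn-Tucker system for such limits. It assumes that $m>2n$, that $\p\Om$ is $C^{1,1}$, that $\A,\kappa$ are $C^1$, that $k,h$ are Lipschitz and that $S\in W^{1,m/2}$. The multipliers are divided by their norms, whose limit is not shown to be finite or positive, and one of them is obtained only in $BV$. According to \cite[Remark 4]{K1}, the method does not reach even a gradient penalty, because of terms which are quadratic in the gradients. The companion paper \cite{K2} avoids these terms by making the operator independent of $\xi$. Rescaled multipliers also appear in the later work \cite{CK} on constrained supremal problems.

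The difficulty is the following. The multiplier $\psi$ of the emission equation solves an equation with measure data, so $\D\psi$ need not lie in $L^{n/(n-1)}$. For measurable $\xi$, the gradient $\D v$ is in general only slightly better than square integrable. Yet the optimality system contains $\D v\cdot\D\psi$. We show that this product is nevertheless integrable, and depends continuously on $\xi$ and on the measure. This leads to the following results.

\begin{enumerate}
\item The Kuhn-Tucker system holds under \eqref{1.2}, for \emph{every} convex $\Rg$ and \emph{every} local minimiser, and it characterises stationary points (Theorem \ref{thKT}, the main result). For $n=3$ the light sources may be arbitrary measures. In higher dimensions they are subject to a potential condition which cannot be weakened if $v$ is to be continuous on the detectors (Remark \ref{remS}).
\item The $L^p$ multipliers are bounded independently of $p$. Along subsequences, they converge strongly in $W^{1,q}$ for all $q<n/(n-1)$, without rescaling (Theorem \ref{thC}). This range is optimal (Example \ref{ex1}). The mass of the limiting boundary measure has an explicit lower bound.
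\item Minimisers exist for Sobolev penalties of any positive order and for total variation (Theorem \ref{thE}). They may fail to exist for $\Rg=\alpha\|\xi\|_{L^m}$, whatever $\alpha\geq0$ and $m\in[1,\infty]$ are (Theorem \ref{thN}). The inadequacy of such penalties is asserted in \cite[Remark 4]{K1} without an example.
\end{enumerate}

Two statements of \cite{K1} have to be corrected along the way. The variational inequality in \cite[Theorem 15]{K1} contains no contribution from the penalty, and in that form it is false (Example \ref{ex2}). The uniqueness of $L^p$ minimisers stated in \cite[Theorem 5(A)]{K1} also fails (Example \ref{ex3}).

We mention some further related work. The nonlinear FOT model was analysed in a Hilbert space setting in \cite{EFS}, and total variation penalties were applied to it numerically in \cite{FCS}. Measures as multipliers are classical for state constraints and supremal costs, see \cite{Ca,GR,Cl}; in \cite{Ca} the control is a coefficient. Optimality conditions for discontinuous leading coefficients with a total variation penalty are proved in \cite{CKK,ABM}. There the misfit is differentiable on $W^{1,2}$, so the state and the adjoint state both have finite energy and the above difficulty does not arise. Our estimates start from the heat kernel bounds of ter Elst and Wong \cite{EW} and use dyadic arguments in the manner of Gr\"uter and Widman \cite{GW}; see also \cite{ChK} for Robin Green's functions. The idea of destroying existence by oscillating coefficients goes back to Murat \cite{Mu}.

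The paper is arranged as follows. Section \ref{S2} contains the estimate for products of Green's functions, and Section \ref{S3} applies it to the direct problem. Section \ref{S4} deals with existence and non-existence. The Kuhn-Tucker system is derived in Section \ref{S5}. Section \ref{S6} treats the limit $p\to\infty$ and gives the remaining examples. We do not address the identifiability of $\xi$, nor do we compute the relaxed problem when minimisers fail to exist.

\section{Green's functions of Robin problems with measurable coefficients}\label{S2}

In this section we establish the estimate on which the rest of the paper depends. Functions are complex-valued, and the dot product involves no conjugation. We write $\Dj w:=(w,\D w)$ and $\Om_\rho(x):=\Om\cap B_\rho(x)$. The space of complex Radon measures on a compact set $K$ is $\mM(K)$, with the total variation norm. Integrals over subsets of $\Om$ with no measure displayed are with respect to $\mL^n$. The symmetric bilinear form
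\[
\mB_\xi[w,z]:=\int_\Om\big(\A_\xi\D w\cdot\D z+k_\xi wz\big)+\int_{\p\Om}\gamma wz\dd\mH^{n-1}
\]
is bounded on $W^{1,2}(\Om)$ and satisfies $\Re\mB_\xi[w,\overline w]\geq c\|w\|^2_{W^{1,2}}$, uniformly in $\xi\in\mU$. For $f\in L^2(\Om)$, let $G_\xi f$ be the Lax-Milgram solution of $\mB_\xi[G_\xi f,z]=\int_\Om fz$. Note that
\begin{equation}\label{2.1}
(\mB_\xi-\mB_\eta)[w,z]=\int_\Om(\eta-\xi)\,b_{\xi,\eta}(w,z),\qquad b_{\xi,\eta}(w,z):=\frac{\lambda\,\D w\cdot\D z}{(\kappa+\xi)(\kappa+\eta)}-wz .
\end{equation}

We use the following result of ter Elst and Wong \cite[Theorem 1.1]{EW}, in the uniform version proved in \cite[Section 3]{EW}. The semigroup on $L^2(\Om)$ associated with the form $(w,z)\mapsto\mB_\xi[w,\overline z]$ has a kernel $K_t$, and for $0<t\leq1$
\begin{equation}\label{2.2}
\begin{split}
|K_t(x,y)|&\leq Ct^{-n/2}e^{-c|x-y|^2/t},\\
|K_t(x,y)-K_t(x',y)|&\leq C\Big(\frac{|x-x'|}{\sqrt t+|x-y|}\Big)^{\beta}t^{-n/2}e^{-c|x-y|^2/t},
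\end{split}
\end{equation}
the latter provided $|x-x'|\leq\sqrt t+|x-y|/2$. The constants $C,c>0$ and $\beta\in(0,1)$ depend only on $\Om$, on the ellipticity constant and on the $L^\infty$ norms of the coefficients. If $k$ is real, then by \cite[Theorem 1.2]{EW} there are also $c_1,c_2>0$ with $K_t(x,y)\geq c_1t^{-n/2}\exp(-c_2t-c_2|x-y|^2/t)$ for all $t>0$.

\begin{theorem}[The Green's function]\label{thG}
For $\xi\in\mU$, the operator $G_\xi$ has a symmetric kernel $G_\xi(x,y)$, continuous off the diagonal of $\bOm\times\bOm$. Let $x,y\in\bOm$ and $\ell:=|x-y|>0$. Then, with $C$ independent of $\xi$,
\begin{gather}
|G_\xi(x,y)|\leq C\ell^{2-n},\qquad |G_\xi(x,y)-G_\xi(x',y)|\leq C\frac{|x-x'|^\beta}{\ell^{\,n-2+\beta}}\quad\text{if }|x-x'|\leq\frac\ell2,\label{2.3}\\
\|\Dj G_\xi(\cdot,y)\|_{L^2(\Om_\rho(x))}\leq C\rho^{\frac n2-1}(\rho/\ell)^\beta\ell^{2-n}\quad\text{if }\rho\leq\ell/4,\label{2.4}\\
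\|\Dj G_\xi(\cdot,y)\|_{L^2(\Om\setminus B_\rho(y))}\leq C\rho^{1-\frac n2}\quad\text{for all }\rho>0,\label{2.5}\\
\|\Dj G_\xi(\cdot,y)\|_{L^1(E)}\leq C\mL^n(E)^{1/n}\quad\text{for measurable }E\subseteq\Om.\label{2.6}
\end{gather}
If $(\xi_j,y_j)\to(\xi,y)$ in $\mU\times\bOm$, then $G_{\xi_j}(\cdot,y_j)\to G_\xi(\cdot,y)$ in $W^{1,2}(\Om\setminus\overline B_\rho(y))$ for all $\rho>0$, and in $W^{1,q}(\Om)$ for all $1\leq q<\frac n{n-1}$. If $k$ is real, then $G_\xi(x,y)\geq c(\xi)\ell^{2-n}$ with $c(\xi)>0$.
\end{theorem}

\begin{proof}
The semigroup has $L^2$ norm at most $e^{-a_0t}$. For $t\geq1$, split the time as $\frac12+(t-1)+\frac12$ and apply \eqref{2.2} to the outer factors. This gives $|K_t(x,y)|\leq Ce^{-a_0t}$ and $|K_t(x,y)-K_t(x',y)|\leq Ce^{-a_0t}|x-x'|^\beta$. The kernel of $G_\xi$ is $\int_0^\infty K_t\dd t$, so \eqref{2.3} and the lower bound follow by integration. The kernel is symmetric because $\mB_\xi$ is, and by \eqref{2.3} it extends continuously to the boundary.

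Suppose that $w$ is a bounded weak solution of the homogeneous Robin problem in $\bOm\cap B_{2\rho}(x)$, with $\rho\leq\operatorname{diam}\Om$. Let $a\in\CC$ and test with $\zeta^2\overline{(w-a)}$, for a standard cut-off $\zeta$. Since $\mH^{n-1}(\p\Om\cap B_{2\rho}(x))\leq C\rho^{n-1}$, we obtain the Caccioppoli inequality
\begin{equation}\label{2.7}
\int_{\Om_\rho(x)}|\D w|^2\leq C\rho^{n-2}\sup|w-a|^2+C\rho^{n-1}\sup|w|\,\sup|w-a|,
\end{equation}
with suprema over $\Om_{2\rho}(x)$. Let $f_\e$ be the indicator of $\Om_\e(y)$ divided by its integral. Then $G_\xi f_\e\to G_\xi(\cdot,y)$ locally uniformly in $\bOm\setminus\{y\}$. By \eqref{2.7}, the limit is a local $W^{1,2}$ solution of the homogeneous problem there.

Now apply \eqref{2.7} to $w=G_\xi(\cdot,y)$ and $a=G_\xi(x,y)$. Using \eqref{2.3} and $\rho\leq C(\rho/\ell)^\beta$, we get \eqref{2.4}. The set $\bOm\cap(B_{2\rho}(y)\setminus B_\rho(y))$ is covered by $C(n)$ balls of radius $\rho/4$ centred in it. Applying \eqref{2.4} to these balls and summing over dyadic annuli gives \eqref{2.5}. By \eqref{2.5} and the Cauchy-Schwarz inequality, again on dyadic annuli, the left side of \eqref{2.6} is at most $C\rho+C\mL^n(E)^{1/2}\rho^{1-n/2}$. We take $\rho=\mL^n(E)^{1/n}$. Estimate \eqref{2.6} is a bound in the weak space $L^{\frac n{n-1},\infty}$. As points are removable for Sobolev functions, $G_\xi(\cdot,y)$ is bounded in $W^{1,q}(\Om)$ for each $q<\frac n{n-1}$.

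Finally, let $(\xi_j,y_j)\to(\xi,y)$. By \eqref{2.1} and coercivity,
\[
\|G_{\xi_j}f-G_\xi f\|_{W^{1,2}}\leq C\|(\xi_j-\xi)\Dj G_\xi f\|_{L^2}\to0\qquad\text{for }f\in L^2(\Om).
\]
By \eqref{2.3} and the Arzel\`a-Ascoli theorem, the kernels therefore converge locally uniformly off the diagonal. Put $w_j:=G_{\xi_j}(\cdot,y_j)-G_\xi(\cdot,y)$, and let $\zeta$ be a smooth real function vanishing near $y$. On the support of $\zeta$, the functions $w_j$ tend to zero uniformly and $\D w_j$ is bounded in $L^2$. For large $j$,
\[
\mB_{\xi_j}[w_j,\zeta^2\overline{w_j}]=(\mB_\xi-\mB_{\xi_j})[G_\xi(\cdot,y),\zeta^2\overline{w_j}],
\]
which tends to zero by \eqref{2.1}. Hence $\zeta\D w_j\to0$ in $L^2$. Together with \eqref{2.6}, this gives the convergence in $W^{1,q}(\Om)$.
\end{proof}

For $\mu\in\mM(\bOm)$ we set $G_\xi\mu:=\int G_\xi(\cdot,y)\dd\mu(y)$, a Bochner integral in $W^{1,q}(\Om)$ for $q<\frac n{n-1}$. Then
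\begin{equation}\label{2.8}
\|\Dj G_\xi\mu\|_{L^{\frac n{n-1},\infty}(\Om)}\leq C\|\mu\|,\qquad \mB_\xi[G_\xi\mu,z]=\int_{\bOm}z\dd\mu\quad\text{for }z\in C^1(\bOm).
\end{equation}
The bound follows from \eqref{2.6}. The identity holds for bounded densities, hence for Dirac masses by continuity in $y$, and hence in general. The function $G_\xi\mu$ is the duality solution of Stampacchia \cite{St}, that is, the only $w\in L^1(\Om)$ with $\int_\Om wf=\int G_\xi f\dd\mu$ for all $f\in L^\infty(\Om)$. \emph{All equations below are understood in this sense.} Testing with $G_\xi f$ shows that this agrees with the $W^{1,2}$ weak solution for square integrable data, and with the solutions of \cite{K1} under the hypotheses made there.

We now come to the main estimate. For $x\neq y$ define the matrix-valued function
\[
T_{\xi,\eta}(x,y):=\Dj G_\xi(\cdot,x)\otimes\Dj G_\eta(\cdot,y)\quad\text{on }\Om.
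\]

\begin{theorem}[Products of Green's functions]\label{thP}
The map $(\xi,\eta,x,y)\mapsto T_{\xi,\eta}(x,y)$ is continuous from $\mU^2\times\{(x,y)\in\bOm^2:x\neq y\}$ into $L^1(\Om)$, and
\begin{equation}\label{2.9}
\|T_{\xi,\eta}(x,y)\|_{L^1(\Om)}\leq C|x-y|^{2-n}.
\end{equation}
If $\mu,\mu'\in\mM(\bOm)$ satisfy $\iint|x-y|^{2-n}\dd|\mu|(x)\dd|\mu'|(y)<\infty$, then
\begin{gather}
\Dj G_\xi\mu\otimes\Dj G_\eta\mu'=\iint T_{\xi,\eta}(x,y)\dd\mu(x)\dd\mu'(y)\ \in L^1(\Om),\label{2.10}\\
\iint(G_\eta-G_\xi)(x,y)\dd\mu(x)\dd\mu'(y)=\int_\Om(\eta-\xi)\,b_{\xi,\eta}(G_\xi\mu,G_\eta\mu').\label{2.11}
\end{gather}
\end{theorem}

\begin{proof}
Let $\ell=|x-y|$ and $\rho\leq\ell/4$. On $\Om_\rho(x)\setminus B_{\rho/2}(x)$ we estimate the first factor by \eqref{2.5} and the second by \eqref{2.4}. The powers $\rho^{1-n/2}$ and $\rho^{n/2-1}$ cancel, leaving $C(\rho/\ell)^\beta\ell^{2-n}$. This is summable over dyadic radii. Arguing in the same way at $y$, we find
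\begin{equation}\label{2.12}
\|T_{\xi,\eta}(x,y)\|_{L^1(\Om_\rho(x)\cup\Om_\rho(y))}\leq C(\rho/\ell)^\beta\ell^{2-n}.
\end{equation}
Outside $B_{\ell/4}(x)\cup B_{\ell/4}(y)$ we apply \eqref{2.5} to both factors. This proves \eqref{2.9}. Continuity holds because both factors converge in $L^2$ away from the poles, while \eqref{2.12} makes the contribution near the poles uniformly small.

Identity \eqref{2.10} follows from \eqref{2.9} and Fubini's theorem. If $\mu,\mu'$ have bounded densities $f,g$, then \eqref{2.11} is \eqref{2.1} with $w=G_\xi f$ and $z=G_\eta g$. As $f,g$ are arbitrary,
\[
G_\eta(x,y)-G_\xi(x,y)=\int_\Om(\eta-\xi)\,b_{\xi,\eta}\big(G_\xi(\cdot,x),G_\eta(\cdot,y)\big)
\]
for almost all $(x,y)$, and by continuity for all $x\neq y$. Integration gives \eqref{2.11} in general.
\end{proof}

We shall also use an elementary fact. Let $K$ be a compact metric space and $X$ a Banach space. Suppose that $f_j,f\in C(K;X)$ satisfy $f_j(x_j)\to f(x)$ whenever $x_j\to x$. Then
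\begin{equation}\label{2.13}
\mu_j\ws\mu\ \text{ in }\mM(K)\quad\Longrightarrow\quad\int_Kf_j\dd\mu_j\to\int_Kf\dd\mu\ \text{ in the norm of }X.
\end{equation}
Indeed, the $\mu_j$ are bounded, $f_j\to f$ uniformly, and by a partition of unity $f$ is a uniform limit of continuous maps with finite-dimensional range.

\section{Differentiability of the direct Optical Tomography problem}\label{S3}

We now apply Theorem \ref{thP} to \eqref{1.1}. The interior and boundary sources are combined into one measure $\sigma\in\mM(\bOm)$, so that \eqref{1.1} is the case $\sigma=S\mL^n+s\mH^{n-1}|_{\p\Om}$. The solution is $u_\xi:=G_\xi\sigma$ and $v_\xi:=G_\xi(\xi hu_\xi)$. Explicitly,
\begin{equation}\label{3.1}
v_\xi(x)=\int_\Om\int_{\bOm}G_\xi(x,z)\,\xi(z)h(z)\,G_\xi(z,y)\dd\sigma(y)\dd z .
\end{equation}
Since the trace commutes with Bochner integrals, \eqref{3.1} also gives the trace of $v_\xi$. Let $\Sigma\subseteq\p\Om$ be compact. Our only hypothesis on the source is that
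\begin{equation}\label{3.2}
W(x):=\int_\Om\int_{\bOm}\frac{\mathrm d|\sigma|(y)\dd z}{|x-z|^{n-2}|z-y|^{n-2}}\quad\text{defines a finite continuous function on }\Sigma.
\end{equation}
For $\xi,\eta\in\mU$ and $\nu\in\mM(\Sigma)$, we put $\psi:=G_\xi\nu$, $\phi:=G_\xi(\xi h\psi)$ and
\[
\Theta(\xi,\eta,\nu):=hu_\eta\psi+b_{\xi,\eta}(\psi,v_\eta)+b_{\xi,\eta}(\phi,u_\eta).
\]

\begin{theorem}[Continuity and differentiability of the forward map]\label{thF}
Assume \eqref{1.2} and \eqref{3.2}.

\noindent{\rm(A)} With $C$ independent of $\xi,\eta,\nu$, we have
\begin{gather}
\int_\Om\Big(|\Dj\psi||\Dj v_\eta|+|\Dj\phi||\Dj u_\eta|+|\psi u_\eta|\Big)\leq C\|\nu\|\max_\Sigma W,\label{3.3}\\
\int_\Sigma(v_\eta-v_\xi)\dd\nu=\int_\Om(\eta-\xi)\,\Theta(\xi,\eta,\nu).\label{3.4}
\end{gather}

\noindent{\rm(B)} If $\xi_j\to\xi$ and $\eta_j\to\eta$ in $\mU$, and $\nu_j\ws\nu$, then $\Theta(\xi_j,\eta_j,\nu_j)\to\Theta(\xi,\eta,\nu)$ in $L^1(\Om)$.

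\noindent{\rm(C)} The map $F(\xi):=v_\xi|_\Sigma$ is continuous from $\mU$ to $C(\Sigma)$. For each $\xi\in\mU$ there is a bounded linear map $F'(\xi):L^\infty(\Om)\to C(\Sigma)$ such that
\begin{equation}\label{3.5}
F(\eta)=F(\xi)+F'(\xi)(\eta-\xi)+o(\|\eta-\xi\|_{L^\infty}),\qquad\int_\Sigma F'(\xi)\zeta\dd\nu=\int_\Om\zeta\,\Theta(\xi,\xi,\nu).
\end{equation}
\end{theorem}

\begin{proof}
(A) By \eqref{2.3}, the pairs $(\nu,\eta hu_\eta\mL^n)$ and $(\xi h\psi\mL^n,\sigma)$ satisfy the hypothesis of Theorem \ref{thP}, the double integral being at most $C\int W\dd|\nu|$. By \eqref{2.10}, the products $\Dj\psi\otimes\Dj v_\eta$, $\Dj\phi\otimes\Dj u_\eta$ and $\psi u_\eta$ are the integrals against $\mathrm d\nu(x)$ of the $L^1(\Om)$-valued functions
\begin{align*}
\Pi_1(\xi,\eta,x)&:=\int_\Om\int_{\bOm}T_{\xi,\eta}(x,z)\,\eta(z)h(z)\,G_\eta(z,y)\dd\sigma(y)\dd z,\\
\Pi_2(\xi,\eta,x)&:=\int_\Om\int_{\bOm}G_\xi(x,z)\,\xi(z)h(z)\,T_{\xi,\eta}(z,y)\dd\sigma(y)\dd z,\\
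\Pi_3(\xi,\eta,x)&:=\Big(z\mapsto\int_{\bOm}G_\xi(x,z)\,G_\eta(z,y)\dd\sigma(y)\Big).
\end{align*}
By \eqref{2.3} and \eqref{2.9}, each has norm at most $CW(x)$. This proves \eqref{3.3}. To obtain \eqref{3.4}, integrate the identity
\[
v_\eta-v_\xi=G_\xi\big((\eta-\xi)hu_\eta\big)+(G_\eta-G_\xi)(\eta hu_\eta)+G_\xi\big(\xi h\,(G_\eta-G_\xi)\sigma\big)
\]
against $\nu$. Then use the symmetry of $G_\xi$, and apply \eqref{2.11} to the same two pairs of measures.

(B) Let $\chi_\e(x):=\min\{1,(|x|/\e-1)^+\}$. Define $W^\e$ and $\Pi_l^\e$ by inserting the factor $\chi_\e(x-z)\chi_\e(z-y)$ in the integrands of $W$ and $\Pi_l$. By Theorems \ref{thG}--\ref{thP} and dominated convergence, $W^\e$ is continuous on $\Sigma$ and $\Pi^\e_l$ is continuous from $\mU^2\times\Sigma$ to $L^1(\Om)$. Moreover,
\[
\|\Pi_l(\xi,\eta,x)-\Pi_l^\e(\xi,\eta,x)\|_{L^1}\leq C\big(W(x)-W^\e(x)\big).
\]
As $\e\downarrow0$ we have $W^\e\uparrow W$, and the convergence is uniform on $\Sigma$ by \eqref{3.2} and Dini's theorem. Hence each $\Pi_l$ is continuous. By \eqref{2.13}, the three products converge in $L^1(\Om)$. Finally, $\Theta$ is a linear combination of their entries, with coefficients which are uniformly bounded and converge in measure.

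(C) Since $v_0=0$, \eqref{3.4} gives $v_\eta(x)=\int_\Om\eta\,\Theta(0,\eta,\delta_x)$. By (B), this is continuous in $(\eta,x)\in\mU\times\Sigma$, so $F$ is continuous. Define
\[
(F'(\xi)\zeta)(x):=\int_\Om\zeta\,\Theta(\xi,\xi,\delta_x).
\]
The second identity in \eqref{3.5} holds because $\Theta(\xi,\xi,\nu)=\int\Theta(\xi,\xi,\delta_x)\dd\nu(x)$. By \eqref{3.4}, the remainder in the first is bounded by
\[
\|\eta-\xi\|_{L^\infty}\max_{x\in\Sigma}\|\Theta(\xi,\eta,\delta_x)-\Theta(\xi,\xi,\delta_x)\|_{L^1}.
\]
The maximum tends to zero as $\eta\to\xi$, by (B) and the compactness of $\Sigma$.
\end{proof}

\begin{remark}[On the source condition]\label{remS}
If $n=3$, then \eqref{3.2} holds for \emph{every} measure $\sigma$, because $x\mapsto|x-\cdot|^{-1}$ is continuous into $L^2(\Om)$. If $n\geq4$, the $z$-integral in \eqref{3.2} is continuous for $x\neq y$ and at most $C_\e|x-y|^{4-n-\e}$ for each $\e>0$. By H\"older's inequality, \eqref{3.2} then holds for $S\in L^q(\Om)$ and $s\in L^t(\p\Om)$ with $q>n/4$ and $t>(n-1)/3$. The sources in \cite{K1} have $q>n/3$ and $t>n/2$.

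Conversely, let $k$ be real, $\sigma\geq0$ and $\xi h\geq c>0$. By Theorem \ref{thG}, the integrands in \eqref{3.1} and \eqref{3.2} are comparable. If \eqref{3.1} is finite and continuous on $\Sigma$, its truncations converge uniformly by Dini's theorem, and hence so do the $W^\e$. In this case \eqref{3.2} is therefore also necessary for the continuity of \eqref{3.1} on $\Sigma$.
\end{remark}

\section{Existence and non-existence for the inverse problem}\label{S4}

We turn to the minimisation problem. For $i=1,\dots,N$, let $\Gamma_i\subseteq\p\Om$ be a Borel set of positive $\mH^{n-1}$ measure, and let $\Sigma_i$ be the support of $\mH^{n-1}|_{\Gamma_i}$. Let $d_i\in L^\infty(\Gamma_i;\CC)$, and let $\sigma_i$ satisfy \eqref{3.2} on $\Sigma_i$. These hypotheses and \eqref{1.2} are in force from now on. The objects of Section \ref{S3} for the $i$-th experiment carry an index $i$.

Following \cite{K1}, for $1\leq p<\infty$ we use the smoothed and averaged norms
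\[
\|f\|_{\dot L^p}:=\Big(\fint|f|_{(p)}^p\Big)^{1/p},\qquad|f|_{(p)}:=\sqrt{|f|^2+p^{-2}}.
\]
On $C(\Sigma_i)$ we define $\J_{p,i}(f):=\|f-d_i\|_{\dot L^p(\Gamma_i)}$ and $\J_{\infty,i}(f):=\|f-d_i\|_{L^\infty(\Gamma_i)}$. These functionals are convex and $1$-Lipschitz, and $\J_{p,i}\to\J_{\infty,i}$ pointwise. Hence
\begin{equation}\label{4.1}
\J_{p_j,i}(f_j)\to\J_{\infty,i}(f)\qquad\text{if }p_j\to\infty\text{ and }f_j\to f\text{ in }C(\Sigma_i).
\end{equation}
Given a convex $\Rg:\mU\to[0,\infty]$, not identically $\infty$, we set
\[
\E_p(\xi):=\sum_{i=1}^N\J_{p,i}(F_i(\xi))+\Rg(\xi),\qquad1\leq p\leq\infty .
\]
For existence we use the condition
\begin{equation}\label{4.2}
\{\xi\in\mU:\Rg(\xi)\leq t\}\ \text{ is compact in }L^1(\Om)\text{ for every }t\geq0 .
\end{equation}
By Rellich's theorem, it holds when $\Rg$ is a positive multiple of the total variation, or of the $W^{s,m}$ seminorm for any real $s>0$ and $1<m<\infty$. It also holds for the penalty $\alpha\|\D^2\xi\|_{\dot L^m(\Om)}$ of \cite{K1}.

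\begin{theorem}[Minimisers for penalties of positive order]\label{thE}
Assume \eqref{4.2}. Then $\E_p$ has a minimiser in $\mU$ for every $p\in[1,\infty]$. If $p_j\to\infty$ and $\xi_j$ minimises $\E_{p_j}$, then a subsequence converges in $\mU$ to a minimiser $\xi_\infty$ of $\E_\infty$. Along it, $\E_{p_j}(\xi_j)\to\E_\infty(\xi_\infty)$ and $\Rg(\xi_j)\to\Rg(\xi_\infty)$. For the penalty of \cite{K1}, the convergence is strong in $W^{2,m}(\Om)$.
\end{theorem}

\begin{proof}
By \eqref{4.2}, $\Rg$ is lower semicontinuous, and by Theorem \ref{thF}(C) the misfit is continuous. So $\E_p$ has compact sublevel sets and attains its infimum. Comparison with a fixed competitor bounds $\Rg(\xi_j)$, so a subsequence converges to some $\xi_\infty$. By \eqref{4.1} the misfits converge, and for every $\eta\in\mU$
\[
\E_\infty(\xi_\infty)\leq\liminf_j\E_{p_j}(\xi_j)\leq\limsup_j\E_{p_j}(\xi_j)\leq\lim_j\E_{p_j}(\eta)=\E_\infty(\eta).
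\]
Taking $\eta=\xi_\infty$ gives the convergence of the energies, and hence of the penalties. For the last claim, the vectors $(\D^2\xi_j,1/m)$ converge weakly in $L^m$ and their norms converge, so they converge strongly.
\end{proof}

The next result shows that the order of the penalty cannot be lowered to zero.

\begin{theorem}[No minimisers for penalties of order zero]\label{thN}
Let $n\geq3$, $\alpha\geq0$, $1\leq m\leq\infty$ and $\Rg(\xi)=\alpha\|\xi\|_{L^m(\Om)}$. There is a problem with $N=1$ for which $\E_\infty$ does not attain its infimum on $\mU$. In it, $\Om$ is a spherical shell, $\A=0$, $\kappa=1$, the datum $d$ and $\gamma>0$ are constant, $k,S,s$ are smooth and $h$ is bounded.
\end{theorem}

\begin{proof}
If $\alpha=0$ we may take $m=\infty$. We produce data which are fitted exactly by an infinitely fine mixture of the values $0$ and $M$, and show that every $\xi\in\mU$ does strictly worse.

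\smallskip
\emph{Step 1: the coefficients.} Write $r=|x|$, and let
\[
\Om=\{1<r<4\},\quad\Om_1=\{1<r<2\},\quad\Om_2=\{2<r<4\},\quad\Gamma=\{r=4\}.
\]
The number $M\in(0,1]$ will be chosen small in Step 3. Until then, constants are independent of $M$ and $\xi$. Take $\A=0$, $\kappa=1$ and $\lambda=1+M$, so that
\[
\A_\xi=\big(1+M-\xi-\omega(\xi)\big)\mathrm I_n\geq\mathrm I_n,\qquad\omega(t):=\frac{t(M-t)}{1+t}.
\]
Let $w:=e^r+\frac M{4m}e^{-r}$, with $1/\infty=0$. Then $w''=w$, $w'\geq2$ and $w^2-(w')^2=M/m$. Put
\[
k:=\Big(1+\frac M2\Big)\frac{\Delta w}{w}-\frac M2\ \geq1,\qquad\gamma:=\Big(1+\frac M2\Big)\frac{w'(1)}{w(1)} .
\]
Let $\xi^*:=M/2$ on $\Om_1$ and $\xi^*:=M$ on $\Om_2$. We introduce the comparison form
\[
\mB^*[f,g]:=\int_\Om\Big((1+M-\xi^*)\D f\cdot\D g+(k+\xi^*)fg\Big)+\int_{\p\Om}\gamma fg\dd\mH^{n-1}
\]
and denote its solution operator by $G^*$. By the choice of $k$ and $\gamma$, the function $w$ solves the homogeneous equation for $\mB^*$ in $\Om_1$ and satisfies the Robin condition at $r=1$.

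Let $\nu$ and $\nu'$ be the normalised surface measures on $\Gamma$ and on $\{r=1\}$. Put $\psi^*:=G^*\nu$ and $y:=G^*\nu'/w(1)$. These solve a radial ODE with positive zeroth order coefficient, so they are positive on $\bOm$. By continuous dependence on $M\in[0,1]$, we have $C^{-1}\leq\psi^*,y\leq C$, and $\psi^*$ is uniformly Lipschitz. On $\Om_1$, $\psi^*$ is a multiple of $w$. If $f$ is bounded, radial and zero on $\Om_1$, the ODE shows that $\|G^*f\|_{W^{1,\infty}}\leq C\|f\|_{L^\infty}$ and that $G^*f$ is also a multiple of $w$ on $\Om_1$. Evaluating at $r=1$ and using the symmetry of $G^*$, we find
\begin{equation}\label{4.3}
G^*f=\Big(\int_{\Om_2}fy\Big)\,w\quad\text{on }\Om_1 .
\end{equation}

\smallskip
\emph{Step 2: the source and the datum.} For $L>1$, choose a smooth function $\Phi:[1,4]\to\CC\setminus\{0\}$ of $r$ with $\Re\Phi\geq-1$, such that $\Phi=-1$ on $[1,\frac52]$ and $\Phi=L$ on $[3,4]$. Define
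\[
h:=\frac{\Phi}{M}\mathbf 1_{\Om_2},\quad u^*:=-\frac{\psi^*}{\Phi},\quad v^*:=G^*(\xi^*hu^*),\quad\phi^*:=G^*(\xi^*h\psi^*),\quad d:=v^*|_\Gamma .
\]
The source is the functional $\mB^*[u^*,\cdot]$. It is given by smooth $S$ and $s$, since $u^*=\psi^*$ for $r\leq\frac52$ and $u^*$ is smooth on $\overline{\Om_2}$.

Each $f\in\{u^*,v^*,\phi^*,\psi^*\}$ equals $c_fw$ on $\Om_1$ for a constant $c_f$. We write $a:=c_{u^*}=c_{\psi^*}$, so that $C^{-1}\leq a\leq C$. By \eqref{4.3},
\[
\tau:=a\Re(c_{\phi^*}+c_{v^*})=a\int_{\Om_2}(\Re\Phi-1)\psi^*y\ \geq\ C^{-1}L-C,
\]
with $C$ independent of $L$ and $\Phi$. We fix $L$ and $\Phi$, independently of $M$, so that $\tau\geq a^2+1$. Then $\tau$ and the Lipschitz norms of the four functions are bounded uniformly in $M$.

\smallskip
\emph{Step 3: a lower bound for the misfit.} Let $\xi=M\theta\in\mU$, and put
\[
\mathbb D[f,g]:=(\mB^*-\mB_\xi)[f,g]=\int_\Om\Big(\big(\xi-\xi^*+\omega(\xi)\big)\D f\cdot\D g-(\xi-\xi^*)fg\Big).
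\]
Let $\mathbb D_1$ and $\mathbb D_2$ be the parts of this integral over $\Om_1$ and $\Om_2$. For $f\in W^{1,2}(\Om)$ define $\dot f$ by $\mB_\xi[\dot f,\cdot]=\mathbb D[f,\cdot]$. Then $\mB_\xi[f+\dot f,\cdot]=\mB^*[f,\cdot]$. In particular,
\[
u_\xi=u^*+\dot u^*,\qquad\psi:=G_\xi\nu=\psi^*+\dot\psi^* .
\]
Define the real function $z$ by $\mB_\xi[z,\cdot]=\mathbb D_1[w,\cdot]$, and set
\[
X:=\int_{\Om_2}(1-\theta),\qquad Y:=\int_{\Om_1}\theta(1-\theta),\qquad Z:=\mB_\xi[z,z]\geq\|z\|^2_{W^{1,2}} .
\]
Let $f,g\in\{u^*,v^*,\phi^*,\psi^*\}$. We claim that
\begin{equation}\label{4.4}
|\mathbb D_2[f,g]|\leq CMX,\qquad\|\dot f-c_fz\|_{W^{1,2}}\leq CM\sqrt X,\qquad\|\dot f\|_{L^\infty}\leq CM .
\end{equation}
The first two bounds hold because the coefficients of $\mathbb D_2$ are at most $M(1-\theta)$ in modulus and $\mB_\xi[\dot f-c_fz,\cdot]=\mathbb D_2[f,\cdot]$. For the third, let $\zeta\in L^\infty(\Om)$. By \eqref{2.8}, whose constant is uniform in $M$,
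\[
\Big|\int_\Om\dot f\zeta\Big|=|\mathbb D[f,G_\xi\zeta]|\leq CM\|G_\xi\zeta\|_{W^{1,1}}\leq CM\|\zeta\|_{L^1}.
\]
This proves \eqref{4.4}. It follows that
\begin{equation}\label{4.5}
\mB^*[f,\dot g]=\mathbb D[f,g]+\mB_\xi[\dot f,\dot g]=c_fc_g\big(\mathbb D_1[w,w]+Z\big)+O\big(M(X+Z)\big).
\end{equation}
By the symmetry of $G_\xi$ and $G^*$,
\begin{align*}
\int_\Gamma(v_\xi-d)\dd\nu&=\int_{\Om_2}\Phi\,(\theta u_\xi\psi-u^*\psi^*)\\
&=-\int_{\Om_2}(1-\theta)\Phi u_\xi\psi+\mB^*[\phi^*,\dot u^*]+\mB^*[v^*,\dot\psi^*]+\int_{\Om_2}\Phi\,\dot u^*\dot\psi^* .
\end{align*}
By \eqref{4.4}, we have $-\Phi u_\xi\psi=(\psi^*)^2+O(M)$ uniformly, and the last integral equals $a^2\int_{\Om_2}\Phi z^2+O(M(X+Z))$. We take real parts and use \eqref{4.5}, $\Re\Phi\geq-1$ and $\tau\geq a^2+1$. This gives
\begin{equation}\label{4.6}
\J_\infty(v_\xi)\geq(c-CM)X+(1-CM)Z+\tau\,\mathbb D_1[w,w].
\end{equation}
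Since $\omega(\xi)\geq\frac12M^2\theta(1-\theta)$ and $w'\geq2$,
\[
\mathbb D_1[w,w]\geq2M^2Y-\frac{M^2}m\int_{\Om_1}\Big(\theta-\frac12\Big).
\]

Suppose that $m<\infty$. Put $Q:=\int_\Om\theta^m$, $Q^*:=\frac12\mL^n(\Om_1)+\mL^n(\Om_2)$ and $\varrho:=M(Q^*)^{1/m}$. Using $\theta\leq\theta^m+m\theta(1-\theta)$ on $\Om_1$ and $1-\theta^m\leq m(1-\theta)$ on $\Om_2$, we get
\[
\mathbb D_1[w,w]\geq M^2(Y-X)+\frac{M^2}m(Q^*-Q).
\]
If $\|\xi\|_{L^m}\leq\varrho$, then $0\leq\varrho-\|\xi\|_{L^m}\leq C(Q^*-Q)$. If instead $m=\infty$, put $\varrho:=M$. Then $\mathbb D_1[w,w]\geq2M^2Y$ and $0\leq\varrho-\|\xi\|_{L^\infty}\leq CX$.

We now fix $M$ small. In both cases, \eqref{4.6} gives $c_0>0$ such that
\begin{equation}\label{4.7}
\J_\infty(v_\xi)\geq c_0\big(Y+Z+\varrho-\|\xi\|_{L^m}\big)\qquad\text{whenever }\|\xi\|_{L^m}\leq\varrho .
\end{equation}

\smallskip
\emph{Step 4: $Y+Z>0$ for every $\xi$.} If $Y=Z=0$, then $\omega(\xi)=0$ on $\Om_1$ and $z=0$. Hence
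\[
\int_{\Om_1}\Big(\theta-\frac12\Big)(w'\p_r\varphi-w\varphi)=0\qquad\text{for all }\varphi\in C^\infty(\bOm).
\]
By solving an ODE along rays, we can write any smooth function as $w'\p_r\varphi-w\varphi$. So $\theta=\frac12$ on $\Om_1$, which contradicts $Y=0$.

\smallskip
\emph{Step 5: a minimising sequence.} Take $g_j:\mathbb S^{n-1}\to\{\pm\frac12\}$ converging weakly to zero in $L^2$. Put $\xi_j:=\xi^*+Mg_j(x/r)\mathbf 1_{\Om_1}$. Then $X=Y=0$ and $\|\xi_j\|_{L^m}\to\varrho$. For this choice,
\[
\mathbb D_1[w,\varphi]=M\int_{\mathbb S^{n-1}}g_j\,P\varphi\dd\mH^{n-1},\qquad P\varphi(e):=\int_1^2(w'\p_r\varphi-w\varphi)(re)\,r^{n-1}\dd r .
\]
After an integration by parts, $P\varphi$ involves only $\varphi$ and its traces at $r=1$ and $r=2$. So $P:W^{1,2}(\Om)\to L^2(\mathbb S^{n-1})$ is compact, and the corresponding functions $z_j$ tend to zero in $W^{1,2}(\Om)$. Since $\xi_jh=\xi^*h$ and $X=0$, \eqref{4.4} gives
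\[
v_{\xi_j}=v^*+c_{v^*}z_j+a\,G_{\xi_j}(\xi^*hz_j)\to v^*\quad\text{in }W^{1,2}(\Om).
\]
By \eqref{4.4} the $u_{\xi_j}$ are uniformly bounded, so by \eqref{2.3} the $v_{\xi_j}$ are equicontinuous on $\bOm$. Hence $\J_\infty(v_{\xi_j})\to0$.

Finally, multiplying $S,s,d$ by a positive constant multiplies $\J_\infty(v_\xi)$ by that constant. We may therefore assume $c_0\geq\alpha$ in \eqref{4.7}. Then \eqref{4.7} and Step 4 give $\E_\infty(\xi)>\alpha\varrho$ whenever $\|\xi\|_{L^m}\leq\varrho$. If $\|\xi\|_{L^m}>\varrho$, then $m<\infty$, so $\alpha>0$ and again $\E_\infty(\xi)>\alpha\varrho$. Since $\E_\infty(\xi_j)\to\alpha\varrho$, the infimum is not attained.
\end{proof}

\section{Kuhn-Tucker theory for an arbitrary convex penalty}\label{S5}

In this section we prove the main result. Condition \eqref{4.2} is not assumed. We call $\xi\in\mU$ \emph{stationary} for $\E_p$ if $\Rg(\xi)<\infty$ and
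\[
\liminf_{t\downarrow0}\frac{\E_p(\xi+t(\eta-\xi))-\E_p(\xi)}t\geq0\qquad\text{for all }\eta\in\mU .
\]
Every local minimiser of finite energy is stationary, whichever norm is used to define locality. We regard $C(\Sigma_i)$ as a real Banach space, paired with $\mM(\Sigma_i)$ by $\langle\nu,f\rangle:=\Re\int f\dd\nu$. The symbol $\p\J$ denotes the convex subdifferential.

\begin{theorem}[The variational inequalities in $L^p$ and $L^\infty$]\label{thKT}
Let $1\leq p\leq\infty$, let $\Rg$ be convex, and let $\xi\in\mU$ satisfy $\Rg(\xi)<\infty$. Denote the corresponding states by $u_i,v_i$. Then $\xi$ is stationary for $\E_p$ if and only if there are measures $\nu_i\in\p\J_{p,i}(v_i)$ such that the multipliers $\psi_i:=G_\xi\nu_i$ and $\phi_i:=G_\xi(\xi h\psi_i)$ satisfy
\begin{equation}\label{5.1}
\Rg(\eta)-\Rg(\xi)+\int_\Om(\eta-\xi)\,\mathcal G\ \geq\ 0\qquad\text{for all }\eta\in\mU,
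\end{equation}
where
\[
\mathcal G:=\Re\sum_{i=1}^N\Big\{hu_i\psi_i-u_i\phi_i-v_i\psi_i+\frac{\lambda}{(\kappa+\xi)^2}\big(\D u_i\cdot\D\phi_i+\D v_i\cdot\D\psi_i\big)\Big\}.
\]
The multipliers solve the adjoint system
\begin{equation}\label{5.2}
\mB_\xi[\psi_i,z]=\int_{\p\Om}z\dd\nu_i,\qquad\mB_\xi[\phi_i,z]=\int_\Om\xi h\psi_iz\qquad\text{for all }z\in C^1(\bOm).
\end{equation}
Every product in $\mathcal G$ is integrable and, with $C$ independent of $p$, $\xi$ and $\Rg$,
\begin{equation}\label{5.3}
\|\nu_i\|\leq1,\qquad\|\Dj\psi_i\|_{L^{\frac n{n-1},\infty}(\Om)}+\|\Dj\phi_i\|_{L^{\frac n{n-1},\infty}(\Om)}+\|\mathcal G\|_{L^1(\Om)}\leq C .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal Y:=\prod_iC(\Sigma_i)$, $F:=(F_i)_i$ and $\J(f):=\sum_i\J_{p,i}(f_i)$. Consider the convex functional
\[
\mathcal P(\eta):=\J\big(F(\xi)+F'(\xi)(\eta-\xi)\big)+\Rg(\eta).
\]
Since $\J$ is Lipschitz, \eqref{3.5} gives $\E_p(\xi+t(\eta-\xi))=\mathcal P(\xi+t(\eta-\xi))+o(t)$. Hence $\xi$ is stationary if and only if it minimises $\mathcal P$ on $\mU$.

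Suppose that it does. Then the convex sets
\begin{align*}
\mathcal C_1&:=\big\{(g,t)\in\mathcal Y\times\R:\ t>\J(F(\xi)+g)-\J(F(\xi))\big\},\\
\mathcal C_2&:=\big\{(F'(\xi)(\eta-\xi),t):\ \eta\in\mU,\ t\in\R,\ t\leq\Rg(\xi)-\Rg(\eta)\big\}
\end{align*}
are disjoint. The first is open, and $(0,0)\in\overline{\mathcal C_1}\cap\mathcal C_2$. By the Hahn-Banach theorem, some functional $ct-\sum_i\langle\nu_i,g_i\rangle$ is positive on $\mathcal C_1$ and non-positive on $\mathcal C_2$. As $(0,1)\in\mathcal C_1$, we have $c>0$, and we may take $c=1$. The inequality on $\mathcal C_1$ says that $\nu_i\in\p\J_{p,i}(v_i)$. By \eqref{3.5}, the inequality on $\mathcal C_2$ is \eqref{5.1}, because $\mathcal G=\Re\sum_i\Theta_i(\xi,\xi,\nu_i)$.

Conversely, the subgradient inequalities and \eqref{5.1} add up to $\mathcal P(\eta)\geq\mathcal P(\xi)$.

We have $\|\nu_i\|\leq1$ because $\J_{p,i}$ is $1$-Lipschitz. The remaining claims follow from \eqref{2.8} and \eqref{3.3}.
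\end{proof}

It remains to describe the measures $\nu_i$, and we drop the index $i$ to do so. For $p<\infty$ the functional $\J_p$ is differentiable, and its only subgradient at $v$ is
\begin{equation}\label{5.4}
\nu=\frac{|v-d|_{(p)}^{p-2}\,\overline{(v-d)}}{\mH^{n-1}(\Gamma)\,\J_p(v)^{p-1}}\ \mH^{n-1}|_\Gamma .
\end{equation}
For $p=\infty$ the datum may be discontinuous, so we use its essential graph. This is the compact set $\mathcal K\subseteq\Sigma\times\CC$ defined as the support of the image of $\mH^{n-1}|_\Gamma$ under $x\mapsto(x,d(x))$. Thus $\J_\infty(f)=\max_{(x,\zeta)\in\mathcal K}|f(x)-\zeta|$ for $f\in C(\Sigma)$.

\begin{lemma}[Concentration and non-degeneracy]\label{leS}
Let $v\in C(\Sigma)$, $e:=\J_\infty(v)$ and $e_0:=\inf_{C(\Sigma)}\J_\infty$. If $e=0$, then $\p\J_\infty(v)$ is the closed unit ball of $\mM(\Sigma)$. If $e>0$, it consists of the measures $\nu$ given by
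\begin{equation}\label{5.5}
\int_\Sigma g\dd\nu=\frac1e\int g(x)\,\overline{(v(x)-\zeta)}\dd\pi(x,\zeta),
\end{equation}
where $\pi$ is a probability measure on the set $\mathcal K_v:=\{(x,\zeta)\in\mathcal K:|v(x)-\zeta|=e\}$ of maximal error. Every such measure satisfies
\begin{equation}\label{5.6}
\|\nu\|\geq\sqrt{1-(e_0/e)^2}.
\end{equation}
\end{lemma}

In particular, $\|\nu\|=1$ if $d$ is continuous and is not fitted exactly. In general, by \eqref{5.2}, the multiplier $\psi$ can vanish only if $v$ approximates $d$ as well as any continuous function does.

\begin{proof}
If $e=0$, then $\J_\infty(v+g)=\|g\|_{C(\Sigma)}$ and the claim is clear. Let $e>0$. By the usual rule for differentiating a maximum over a compact set, the one-sided derivative of $\J_\infty$ at $v$ in the direction $g$ is
\[
\frac1e\max_{(x,\zeta)\in\mathcal K_v}\Re\big(g(x)\overline{(v(x)-\zeta)}\big).
\]
This is the support function of the set of measures \eqref{5.5}. That set is convex and weakly* compact, so it equals $\p\J_\infty(v)$.

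For \eqref{5.6} we may assume $e_0<e$. Take $f\in C(\Sigma)$ with $e_1:=\J_\infty(f)<e$. On $\mathcal K_v$ we have $|v-f|\geq e-e_1$, and expanding $|f-\zeta|^2\leq e_1^2$ gives
\[
2\Re\big((v-f)\overline{(v-\zeta)}\big)\geq|v-f|^2+e^2-e_1^2\geq2|v-f|\sqrt{e^2-e_1^2}.
\]
Choosing $g=(v-f)/\max\{|v-f|,e-e_1\}$ in \eqref{5.5} yields $e\|\nu\|\geq\sqrt{e^2-e_1^2}$. Now let $e_1\to e_0$.
\end{proof}

\begin{remark}
For the penalty of \cite{K1}, differentiation along segments shows that \eqref{5.1} is equivalent to
\[
\alpha\fint_\Om\frac{|\D^2\xi|_{(m)}^{m-2}\,\D^2\xi:\D^2(\eta-\xi)}{\|\D^2\xi\|_{\dot L^m(\Om)}^{m-1}}+\int_\Om(\eta-\xi)\,\mathcal G\geq0\qquad\text{for all }\eta\in\mU\cap W^{2,m}(\Om).
\]
For $\Rg=0$, it says that $\xi=0$ a.e.\ on $\{\mathcal G>0\}$ and $\xi=M$ a.e.\ on $\{\mathcal G<0\}$.

The theorem also gives information when no minimiser exists. If $\Rg$ is lower semicontinuous on $\mU$, Ekeland's principle \cite{Ek} provides $\xi_\e$ with $\E_\infty(\xi_\e)\leq\inf\E_\infty+\e$ which minimises $\E_\infty+\e\|\cdot-\xi_\e\|_{L^1}$. The added term is convex. So \eqref{5.1} holds at $\xi_\e$, with $-\e\|\eta-\xi_\e\|_{L^1}$ in place of $0$.
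\end{remark}

\section{Convergence of the Lagrange multipliers and sharpness}\label{S6}

We finally show that the whole $L^p$ optimality system converges to the $L^\infty$ one.

\begin{theorem}[Convergence as $p\to\infty$]\label{thC}
Assume \eqref{4.2}. Let $p_j\to\infty$, and let $\xi_j$ minimise $\E_{p_j}$. Let $u_i^j,v_i^j,\nu_i^j,\psi_i^j,\phi_i^j,\mathcal G^j$ be the associated objects in Theorem \ref{thKT}. Along a subsequence, $\xi_j$ converges to a minimiser $\xi$ of $\E_\infty$ and
\[
\left\{\begin{array}{ll}
\nu_i^j\ws\nu_i&\text{in }\mM(\Sigma_i),\smallskip\\
v_i^j\to v_i&\text{in }C(\Sigma_i),\smallskip\\
(u_i^j,v_i^j,\phi_i^j,\psi_i^j)\to(u_i,v_i,\phi_i,\psi_i)&\text{in }W^{1,q}(\Om),\text{ for all }1\leq q<\frac n{n-1},\smallskip\\
\mathcal G^j\to\mathcal G&\text{in }L^1(\Om).
\end{array}\right.
\]
The limits satisfy the system of Theorem \ref{thKT} at $\xi$ with $p=\infty$.
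\end{theorem}

\begin{proof}
By Theorem \ref{thE} and \eqref{5.3}, we may assume that $\xi_j\to\xi$, $\Rg(\xi_j)\to\Rg(\xi)$ and $\nu_i^j\ws\nu_i$. By Theorem \ref{thG} and \eqref{2.13}, $G_{\xi_j}\mu_j\to G_\xi\mu$ in $W^{1,q}(\Om)$ whenever $\mu_j\ws\mu$. This gives the convergence of $u_i^j,\psi_i^j$, and then of $v_i^j,\phi_i^j$. The convergence in $C(\Sigma_i)$ and that of $\mathcal G^j$ follow from Theorem \ref{thF}(B)--(C). We can therefore pass to the limit in \eqref{5.1}. By \eqref{4.1}, we can also pass to the limit in
\[
\J_{p_j,i}(f)\geq\J_{p_j,i}(v_i^j)+\langle\nu_i^j,f-v_i^j\rangle,\qquad f\in C(\Sigma_i).
\]
This gives $\nu_i\in\p\J_{\infty,i}(v_i)$.
\end{proof}

Under the hypotheses of \cite{K1}, the $L^p$ multipliers there solve the real form of \eqref{5.2} with the measures \eqref{5.4}, so they are the complex conjugates of ours. For $m>2n$, their normalising constants $\|\vec\phi_p\|_{W^{1,m/(m-2)}}+\|\vec\psi_p\|_{W^{1,1}}$ thus converge along the subsequence to a finite limit. It is positive exactly when some $\nu_i\neq0$.

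We end with three examples. In all of them $\Om$ is the unit ball, $N=1$, $\Gamma=\p\Om$, $\A=0$ and $\kappa=\lambda=k=\gamma=S=1$. The penalty is $\Rg=\alpha\|\D^2\xi\|_{\dot L^m(\Om)}$ with $m>2n$. Thus all the hypotheses of \cite{K1} hold.

\begin{example}[The exponent $\frac n{n-1}$ is optimal]\label{ex1}
Let $h=s=1$ and $d=-2-x_1$. Since $v_\xi\geq0=v_0$, the function $\xi=0$ minimises $\E_\infty$. The maximal error is attained only at $x^0=(1,0,\dots,0)$. By Lemma \ref{leS}, necessarily $\nu=\delta_{x^0}$. If $\psi$ belonged to $W^{1,n/(n-1)}(\Om)$, then \eqref{5.2} would give $|z(x^0)|\leq C\|z\|_{W^{1,n}}$ for all $z\in C^1(\bOm)$, which is false. So the weak space in \eqref{5.3} cannot be replaced by $L^{n/(n-1)}$.
\end{example}

\begin{example}[The penalty does not disappear]\label{ex2}
Let $s=1$, $h=x_1$, $d=-1$, $M=1/j$ and $\alpha=j^{2m}$. We claim that for large $j$ there is no minimiser $\xi_j$ of $\E_\infty$ with a measure $\nu_j\in\p\J_\infty(v_{\xi_j})$ whose associated function $\mathcal G^j$ satisfies
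\begin{equation}\label{6.1}
\int_\Om(\eta-\xi_j)\,\mathcal G^j\geq0\qquad\text{for all }\eta\in C(\bOm;[0,M])\text{ with }\eta=\xi_j\text{ on }\p\Om .
\end{equation}

Suppose that there are such pairs for infinitely many $j$. As $\mathcal G^j\in L^1$, \eqref{6.1} extends to all $\eta\in L^\infty(\Om;[0,1/j])$. Comparison with $\xi=0$ gives $\|\D^2\xi_j\|_{\dot L^m}\leq1/m+1/\alpha$. Hence
\[
\fint_\Om|\D^2\xi_j|^m\leq(1/m+1/\alpha)^m-m^{-m}\leq Cj^{-2m}.
\]
Along a subsequence, $j\xi_j$ therefore converges in $L^1$ to an affine function $\theta$ with values in $[0,1]$, and $\nu_j\ws\nu$.

We apply Theorem \ref{thF} with $M=1$. Since $\xi_j\to0$, we have $v_{\xi_j}\to0$ uniformly on $\p\Om$, and so $\nu\in\p\J_\infty(0)$. By Lemma \ref{leS}, $\nu$ is a probability measure. At $\xi=0$ we have $u=1$ and $v=\phi=0$. Thus $\mathcal G^j\to x_1G_0\nu$ in $L^1$, and
\[
\int_\Om(\eta-\theta)\,x_1\,G_0\nu\geq0\qquad\text{for all }\eta\in L^\infty(\Om;[0,1]).
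\]
Since $G_0\nu>0$, this forces $\theta=\mathbf 1_{\{x_1<0\}}$, which is not affine. The claim follows.

For large $j$ the datum is not fitted exactly, so the boundary measure has mass one and case (II) of \cite[Theorem 15]{K1} applies. The inequality asserted there is a positive multiple of \eqref{6.1}, and hence fails. The cause is \cite[Lemma 10]{K1}, where the derivatives of the $\dot L^p$ and $\dot L^m$ norms carry superfluous factors $p$ and $m$. These turn the weight $\alpha$ into $\alpha m/p$, which vanishes in the limit.
\end{example}

\begin{example}[Minimisers need not be unique]\label{ex3}
Let $h=1$ and $s=0$. For constant $\xi=t>0$ the states are radial, and the maximum principle gives $0<u\leq(1+t)^{-1}$ and $0<v\leq t(1+t)^{-2}$. The boundary value $V(t)$ of $v$ is thus continuous and positive, and it tends to zero as $t\to0$ and as $t\to\infty$. Choose $t_1<t_2$ with $V(t_1)=V(t_2)$, and take $M\geq t_2$ and $d=V(t_1)$. Both constants minimise the misfit and the penalty separately. They therefore both minimise $\E_p$, for every $p\in[1,\infty]$ and every $\alpha>0$.
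\end{example}

\end{document}
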